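\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Non-resonant leptogenesis at a few TeV\\ with almost conserved $B-L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify a contribution to the $L$-conserving flavoured CP asymmetries of seesaw
models that is absent from the usual one-loop formula. The lepton doublets emitted by
the lightest singlet $N_1$ oscillate in flavour until they annihilate, because virtual
heavy neutrinos give them a refractive index. For the same rate of flavour
equilibration, this asymmetry is about twenty times the one-loop one, provided the
flavour changing $d=6$ operator cancels to a few percent. An analytic lower bound on the
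baryon asymmetry then shows that thermal leptogenesis works with $M_1$ and the reheating
temperature both near $5$~TeV, instead of $10^6$~GeV. Only singlet fermions are needed,
there is no resonant enhancement, and the initial $N_1$ abundance can vanish. The scale
is nearly proportional to the pair annihilation rate of the doublets, which is known
only approximately, and lies between $1$ and $23$~TeV over the range we consider.
\end{abstract}

\section{Introduction}

The singlet neutrinos that give mass to the light neutrinos in the type I seesaw can
also produce the baryon asymmetry of the universe (BAU) when they decay~\cite{FY}. If
their spectrum is hierarchical, the Davidson-Ibarra bound~\cite{DI} places the lightest
one above $M_1\sim10^9$~GeV. Thermal production then calls for a similar reheating
temperature $T_{RH}$, which is a problem for theories with long-lived relics such as the
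gravitino~\cite{Kawasaki}.

Models with approximately conserved $B-L$~\cite{MV} do better. Their quasi-Dirac
singlets can have large Yukawa couplings, which enhance the $L$-conserving part of the
flavoured CP asymmetries~\cite{CRV,NNRR,Antusch}. These couplings also induce flavour
changing interactions (FCI), which erase the asymmetries~\cite{ALN}. Racker, Pe\~na and
Rius~\cite{RPR} optimized the balance between the two effects. They found
$M_1\gtrsim10^6$~GeV with two flavours, and a value up to almost four times smaller with
three. Later scans of the seesaw with three singlets reached about $10^6$~GeV as well,
using cancellations in the light neutrino masses~\cite{Moffat} (see
also~\cite{Granelli}). To our knowledge these are still the lowest published scales for
the decays of thermally produced hierarchical singlets, with no other new fields and a
standard expansion history.

Lower scales are known in other settings. One can use a small mass
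splitting~\cite{PU,Spalding1} or add a scalar~\cite{Spalding2}. GeV singlets can generate
the BAU while they are being produced~\cite{ARS}, and this works without degeneracy at
temperatures above about $10^5$~GeV~\cite{DG}. A two-loop source of lepton flavour
coherences in Higgs decays has also been proposed for such light singlets~\cite{LP}. The
last two mechanisms rely on singlets that have not yet reached equilibrium.

In this paper we show that the scale found in~\cite{RPR} can be lowered by about two
orders of magnitude within the same class of models, keeping the strong washout regime
and the mass hierarchy. The flavour changing amplitude also produces forward scattering
on the Higgs bosons of the plasma. This acts coherently on a lepton for its whole
lifetime against pair annihilation, which is several hundred times $1/T$.

Several ingredients come from earlier work. Refs.~\cite{HKY,EKY} showed that doublets
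injected by inflaton decays acquire flavour asymmetries by oscillating in a thermal
potential before they thermalize. The overdamping of doublet oscillations by gauge
interactions was found in~\cite{Beneke}. Refs.~\cite{Garbrecht,GI} studied the flavour
coherences created by singlet decays. There a second on-shell singlet converts them into
an asymmetry, which is Boltzmann suppressed for a hierarchical spectrum. Our potential is
the analogue of the $d=8$ thermal potential of ordinary neutrinos~\cite{NR}. What we add
is the source term due to the refraction by \emph{virtual} singlets, its relation to the
FCI, and the demonstration that it suffices at a few TeV. We do not use the two-loop
source of~\cite{LP}.

Section~\ref{sec:models} describes the models and derives the potential. In
Section~\ref{sec:be} we obtain the Boltzmann equations (BE). In Section~\ref{sec:results}
we bound their solution from below, give explicit couplings and check the
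approximations. Section~\ref{sec:concl} contains our conclusions.

\section{CP asymmetries in models with almost conserved $B-L$}
\label{sec:models}

We add to the Standard Model a Majorana singlet $N_1$ and quasi-Dirac singlets $N_j$,
$j\ge2$, with $M_j\gg M_1$:
\be
-\mathcal L=\tfrac12M_1\overline{N_1}N_1+\sum_{j\ge2}M_j\overline{N_j}N_j
+\Big[\sum_{i\ge1}\lambda_{\alpha i}\,\overline{\ell_\alpha}\,\tilde h\,P_RN_i
+\tfrac12\sum_{j,k\ge2}\mu_{jk}\overline{N_{jL}}N^c_{kL}+\text{h.c.}\Big].
\label{lag}
\ee
Lepton number is broken only by the small parameters $\lambda_{\alpha1}$ and $\mu_{jk}$.
This is case II of~\cite{RPR} with more than one mediator. The $\mu_{jk}$ serve only to
generate light neutrino masses, and we set them to zero until the end of
Section~\ref{sec:results}.

The flavour state emitted by $N_1$ is
$u_\alpha=\lambda_{\alpha1}/\sqrt{(\lambda^\dagger\lambda)_{11}}$, with projector
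$P=uu^\dagger$. The mediators enter through the matrix
\be
F_{\alpha\beta}(s)=\sum_{j\ge2}\frac{\lambda_{\alpha j}\lambda^*_{\beta j}}{M_j^2-s}
=C_{\alpha\beta}+sD_{\alpha\beta}+\dots,
\ee
where $C_{\alpha\beta}=\sum_j\lambda_{\alpha j}\lambda_{\beta j}^*/M_j^2$ and
$D_{\alpha\beta}=\sum_j\lambda_{\alpha j}\lambda_{\beta j}^*/M_j^4$ are the coefficients
of the $d=6$ and $d=8$ operators. This matrix has three effects.

\begin{itemize}
\item[(i)] It gives the $L$-conserving one-loop asymmetry~\cite{CRV},
\be
|\epsilon^{\rm loop}_\alpha|=\frac{M_1^2}{8\pi}
\Big|\,{\rm Im}\big[u_\alpha^*\,(F(M_1^2)u)_\alpha\big]\Big| .
\label{loop}
\ee

\item[(ii)] It mediates $\ell_\beta h\to\ell_\alpha h$,
$\ell_\beta\bar h\to\ell_\alpha\bar h$ and $h\bar h\to\ell_\alpha\bar\ell_\beta$. Away
from the poles, the reduced cross sections of~\cite{RPR} add up to
\be
\hat\sigma=\frac{s^2}{4\pi}|F_{\alpha\beta}(s)|^2
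+\frac1{2\pi}\int_0^s\dd t\;t\Big(2-\frac ts\Big)|F_{\alpha\beta}(-t)|^2 .
\ee
The reaction density is $\frac{T}{64\pi^4}\int\dd s\sqrt s\,\hat\sigma K_1(\sqrt s/T)$.
Dividing it by the doublet density $n_\ell=2T^3/\pi^2$ and using $F=C+sD$, we get the
rate
\be
W^{\rm sc}_{\alpha\beta}=\frac{T^5}{\pi^3}\Big[\tfrac72|C_{\alpha\beta}|^2
+24\,T^2\,{\rm Re}(C_{\alpha\beta}D^*_{\alpha\beta})
+9216\,T^4|D_{\alpha\beta}|^2\Big].
\label{Wsc}
\ee

\item[(iii)] It shifts the energy of a doublet of momentum $p$. Each isospin component
scatters forward on one Higgs component in the $s$ channel, and on its antiparticle in
the $u$ channel. With $s=-u=2p\cdot k$ and the Bose distribution $f_B$, the shift is
\be
V(p)=-\frac1{2p}\int\frac{\dd^3k}{(2\pi)^32k}\,f_B(k)\,\big[sF(s)-sF(-s)\big].
\label{Vgen}
\ee
As a check, $M_j\to0$ gives $\lambda\lambda^\dagger T^2/(24p)$, the Higgs part of the
usual Yukawa thermal potential. For heavy mediators $C$ drops out. The angular average of
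$s^2$ is $16p^2k^2/3$, and $\int\frac{\dd^3k}{(2\pi)^32k}f_Bk^2=\pi^2T^4/60$. Hence
\be
V(p)=\frac{p}{3T}\,\bar V,\qquad \bar V=-\frac{4\pi^2}{15}\,T^5D .
\label{V}
\ee
\end{itemize}

Ref.~\cite{RPR} includes (i) and (ii). For a pair of flavours with maximal phase, the $C$
terms of Eqs.~\eqref{loop} and~\eqref{Wsc} give
\be
|\epsilon_\alpha^{\rm loop}|=0.12\,z^2\,|u_\alpha u_\beta|\sqrt{W^{\rm sc}_{\alpha\beta}/T},
\qquad z\equiv M_1/T .
\label{meritloop}
\ee
The FCI rate cannot be much above the Hubble rate $H$ when $N_1$ decays, at $z\sim3$.
The BAU therefore scales as $\sqrt{M_1/m_{pl}}$, and a gain in the coefficient of
Eq.~\eqref{meritloop} lowers $M_1$ by the square of that gain.

We will see that (iii) provides such a gain. Since $C$ contributes to the washout but not
to the potential, we take
\be
C_{e\tau}=C_{\mu\tau}=0,\qquad D_{e\tau}=D_{\mu\tau}\neq0 .
\label{GIM}
\ee
This is a cancellation of the GIM type: rows of the matrix $\lambda_{\alpha j}/M_j$ are
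orthogonal, and flavour changes because the $M_j$ differ. It requires at least two
mediators. We use three, as in the usual inverse seesaw.

\section{Boltzmann equations}
\label{sec:be}

We use Maxwell-Boltzmann statistics in the collision terms and take $N_1$ to be in
kinetic equilibrium. As in~\cite{RPR}, we neglect thermal masses in the $N_1$ decay and
$\Delta L=1$ scatterings. Spectator processes are included.

Let $f_{\alpha\beta}=\langle a^\dagger_\beta a_\alpha\rangle$ and
$\bar f_{\alpha\beta}=\langle b^\dagger_\alpha b_\beta\rangle$ be the density matrices of
doublets and antidoublets. They precess in opposite directions,
$\dot f\supset-i[V,f]$ and $\dot{\bar f}\supset+i[V,\bar f]$~\cite{SR,Beneke}. Call
$\sigma(x)$ and $q(x)$ the sum and the difference of their departures from equilibrium,
as number densities per unit $x=p/T$. To linear order,
\begin{align}
\dot\sigma&=-i[V,q]-\mathcal C_+\sigma+R\,j(x)\,P,\label{sig}\\
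\dot q&=-i[V,\sigma]-\mathcal C_-q .\label{q}
\end{align}
The operators $\mathcal C_\pm$ describe gauge interactions. The expansion and the Yukawa
collision terms are much slower and will be added below.

In Eq.~\eqref{sig}, $R$ is the number of decays minus inverse decays per unit time and
volume, so the source vanishes in equilibrium. A lepton of momentum $p$ can come from any
$N_1$ with energy above $p+M_1^2/4p$. The normalized spectrum and its moments are
therefore
\be
j(x)=\frac{e^{-x-z^2/4x}}{zK_1(z)},\qquad
\langle x\rangle=\frac{zK_2(z)}{2K_1(z)},\qquad
\langle x^2\rangle=\frac{z^2}4+2\langle x\rangle .
\label{moments}
\ee

Gauge interactions conserve the matrix of charges $Q=\int q\,\dd x$. To lowest order in
$V$ they enforce $q=Q\rho(x)$, with $\rho=x^2e^{-x}/2$. They do not conserve
$\int\sigma\,\dd x$, which relaxes by pair annihilation. Only the traceless part of
$\sigma$ enters Eq.~\eqref{q}, and by flavour symmetry gauge interactions do not mix it
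with perturbations of other species.

At leading logarithmic order, $\mathcal C_+$ consists of a conversion into gauge bosons at
a rate proportional to $1/p$, plus momentum diffusion~\cite{AMY,HT}. We adopt this form
and leave both coefficients free:
\be
\mathcal C_+(\rho\chi)=2\Gamma_g\Big[\frac{\rho\chi}{x}-\frac1r\,(\rho\chi')'\Big],
\qquad \Gamma_g\equiv\gamma_gT .
\label{Cplus}
\ee
Here $\Gamma_g$ is the annihilation rate of an excess with a thermal spectrum, and $r$ is
the ratio of annihilation to diffusion. The limit $r\to0$ is the kinetic equilibrium
assumed in~\cite{Beneke,Garbrecht}. The limit $r\to\infty$ means no redistribution of
momenta at all. We solve the equations for every $r$.

Since $\Gamma_g\gg H,|V|$, we can set $\dot\sigma=0$. By Eqs.~\eqref{V} and~\eqref{q},
$\dot Q=-i[\bar V,\int(x/3)\,\sigma\,\dd x]$, so a single moment of $\sigma$ is needed.
Direct substitution shows that
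\be
\psi(x)=\frac{2+rx+r(1+r)x^2/6}{(1+r)(2+r)}\qquad\text{satisfies}\qquad
\mathcal C_+(\rho\psi)=\Gamma_g\,\rho\,\frac x3 .
\ee
Integrating by parts twice gives
$\int\psi\,\mathcal C_+\sigma\,\dd x=\Gamma_g\int(x/3)\,\sigma\,\dd x$. Multiplying
Eq.~\eqref{sig} by $\psi$ and integrating, we arrive at
\be
\dot Q=-i\,\eta_S\,\frac{R}{\Gamma_g}\,[\bar V,P]
-\frac{\eta_W}{\Gamma_g}\,\big[\bar V,[\bar V,Q]\big],
\label{master}
\ee
where $\eta_S=\int\psi j\,\dd x$ and $\eta_W=\int\psi\rho\,(x/3)\,\dd x$ are
\be
\eta_S=\frac{2+r\langle x\rangle+r(1+r)\langle x^2\rangle/6}{(1+r)(2+r)},\qquad
\eta_W=\frac{2+4r+10\,r(1+r)/3}{(1+r)(2+r)} .
\label{etas}
\ee
Note that $\eta_S>0$ and $1\le\eta_W\le10/3$.

At TeV temperatures the charged lepton Yukawa interactions keep $Q$ diagonal in the basis
$e,\mu,\tau$, as we check in Section~\ref{sec:results}. The diagonal part of
Eq.~\eqref{master}, with the scatterings~\eqref{Wsc} added, is
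$\dot Q_\alpha=\epsilon_\alpha R-\sum_\beta W_{\alpha\beta}(Q_\alpha-Q_\beta)$. For
$C_{\alpha\beta}=0$,
\be
\epsilon_\alpha=\frac{2\eta_S}{\Gamma_g}\,{\rm Im}\big[u_\alpha^*(\bar Vu)_\alpha\big],
\qquad
W_{\alpha\beta}=\frac{2\xi}{\Gamma_g}|\bar V_{\alpha\beta}|^2,\qquad
\xi=\eta_W+21.5\,\gamma_g .
\label{eps}
\ee
The last term in $\xi$ is the contribution of the scatterings. The new asymmetry conserves
lepton number, $\sum_\alpha\epsilon_\alpha=0$, and it comes with its own washout. For a
pair of flavours with maximal phase, Eq.~\eqref{meritloop} is replaced by
\be
|\epsilon_\alpha|=\eta_S\sqrt{\frac{2}{\xi\gamma_g}}\;|u_\alpha u_\beta|
\sqrt{W_{\alpha\beta}/T}.
\label{merit}
\ee

It remains to fix $\gamma_g$ and $r$. Let $\bar g^2=(3g^2+g'^2)/4$. Summed over isospin,
the cross section for $\ell\bar\ell$ to annihilate is given by
\be
s\,\sigma_{\rm ann}\simeq\frac{2\bar g^4\,[\ln(s/m_\ell^2)-1]-g^4}{4\pi}
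+\frac{75g^4+41g'^4}{96\pi}.
\ee
The first term is for gauge boson pairs, with the $t$ channel cut off at
$m_\ell^2=\bar g^2T^2/4$. The second is for fermion and Higgs pairs. The thermal average
replaces $\ln(s/T^2)$ by $\ln4+1-2\gamma_E$ and gives
$\gamma_g=\langle s\sigma_{\rm ann}\rangle/8\pi^2\simeq1.0\times10^{-3}$ for $g^2=0.41$ and
$g'^2=0.13$. The estimate $B^g_\ell=1.7\times10^{-3}T^2$ used in Eq.~(3) of~\cite{GI}
corresponds to the same value.

Neither number includes the collinear fusion of $\ell\bar\ell$ into one gauge boson, which
is of the same order in $g$ and increases the rate. We therefore take
$\gamma_g=3\times10^{-3}$ as our reference value, and give results up to $10^{-2}$. The
leading logarithmic coefficients~\cite{HT}, with Debye masses $m_D^2=\frac{11}6g^2T^2$ and
$\frac{11}6g'^2T^2$, give $r=3(3g^2+g'^2)^2/[88(3g^4+g'^4)]\simeq0.12$. We use $r=1/2$ as
reference, to allow for the other annihilation channels. At $z=3$ the coefficient in
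Eq.~\eqref{merit} is then about $20$, while that in Eq.~\eqref{meritloop} is $1.1$.

We now pass to the charges $\Delta_\alpha=B/3-L_\alpha$ and divide all densities by the
entropy density. All Standard Model interactions are in equilibrium, so~\cite{DGGK}
\be
\frac{T^2}{3}\mu_{\ell_\alpha}=-\frac23n_{\Delta_\alpha}+\frac{32}{711}n_{B-L},\qquad
\frac{T^2}{3}\mu_h=-\frac{8}{79}n_{B-L}.
\ee
Inverse decays are driven by $\mu_{\ell_\alpha}+\mu_h$, and the FCI by
$\mu_{\ell_\alpha}-\mu_{\ell_\beta}$. With a prime now denoting $\dd/\dd z$, the BE are
\begin{align}
Y_{N_1}'&=-\Lambda\,(Y_{N_1}-Y_{N_1}^{eq}),\label{be1}\\
Y_{\Delta_\alpha}'&=\epsilon_\alpha Y_{N_1}'
-\kappa_\alpha w\Big(\frac23Y_{\Delta_\alpha}+\frac{40}{711}Y_{B-L}\Big)
-\frac23\sum_\beta\frac{W_{\alpha\beta}}{Hz}\,(Y_{\Delta_\alpha}-Y_{\Delta_\beta}),
\label{be2}
\end{align}
where
\be
\Lambda=\kappa z\frac{K_1}{K_2},\qquad w=\frac{z^3K_1}{4},\qquad
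Y^{eq}_{N_1}=Y_0\frac{z^2K_2}{2},\qquad Y_0=\frac{45}{\pi^4g_*}=4.33\times10^{-3}.
\ee
Here $g_*=106.75$, $\kappa_\alpha=\kappa|u_\alpha|^2$ and $\kappa=\tilde m_1/m_*$, with
$\tilde m_1=(\lambda^\dagger\lambda)_{11}v^2/M_1$, $v=174$~GeV and
$m_*=1.08\times10^{-3}$~eV. To compare directly with~\cite{RPR} we take
$Y_B=\frac{28}{79}Y_{B-L}$ and require $Y_B=8.75\times10^{-11}$.

\section{Results}
\label{sec:results}

To show that a value of $M_1$ is viable, it is enough to bound $Y_B$ from below at one
point of the parameter space. We choose this point as follows.

\begin{itemize}
\item $\tilde m_1$: We take $\kappa=8$, i.e.\ $\tilde m_1\simeq9\times10^{-3}$~eV, which is
in the strong washout regime.

\item $u_\alpha$: The washout must distinguish among flavours, since
$\sum_\alpha\epsilon_\alpha=0$. We take $u=(\sqrt{0.1},\sqrt{0.1},\sqrt{0.8})$.

\item $D_{e\tau}=D_{\mu\tau}\equiv|D|e^{i\phi}$: The asymmetry is proportional to
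$\sin\phi$, and we set $\phi=\pi/2$. The rate $W\equiv W_{e\tau}=W_{\mu\tau}$ satisfies
$W/H\propto T^7$. We trade $|D|$ for the time $z_F$ at which the FCI freeze out, defined by
\be
\nu\equiv\frac{2W}{Hz}=-\omega',\qquad\omega=(z_F/z)^7 ,
\label{zF}
\ee
and take $z_F=3$.

\item Initial conditions: The radiation era starts at $T_{RH}=M_1$, with no asymmetries
and an arbitrary abundance $Y_{N_1}(1)\ge0$.
\end{itemize}

Eqs.~\eqref{merit} and~\eqref{zF} give $\epsilon_e=\epsilon_\mu=-\epsilon$ and
$\epsilon_\tau=2\epsilon$, with
\be
\epsilon=\eta_S\,u_eu_\tau\Big(\frac{7H}{\xi\Gamma_g}\Big)^{1/2}_{z=z_F}
\Big(\frac{z_F}z\Big)^4 .
\ee
Define $X=Y_{\Delta_e}+Y_{\Delta_\mu}-2Y_{\Delta_\tau}$ and $y=-Y_{N_1}'/Y_0$.
Eq.~\eqref{be2} becomes
\be
\begin{pmatrix}Y_{B-L}\\X\end{pmatrix}'
=-wA\begin{pmatrix}Y_{B-L}\\X\end{pmatrix}
+\begin{pmatrix}0\\6\,\epsilon\,Y_0\,y-\nu X\end{pmatrix},\qquad
A=\begin{pmatrix}a&-b\\-\tilde b&c\end{pmatrix},
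\label{sys}
\ee
where
\begin{align*}
a&=\tfrac{22}{79}\kappa=2.228,& b&=\tfrac29(\kappa_\tau-\kappa_e)=1.244,\\
\tilde b&=\tfrac{44}{79}(\kappa_\tau-\kappa_e)=3.119,& c&=\tfrac29(2\kappa_\tau+\kappa_e)=3.022 .
\end{align*}
Let $U(z',z)$ be the propagator of the homogeneous system, and $G(z)=U_{12}(\infty,z)$. Then
\be
Y_B=\frac{28}{79}\,6\,u_eu_\tau Y_0\Big(\frac{7H}{\xi\Gamma_g}\Big)^{1/2}_{z=z_F}J,\qquad
J=\int_1^\infty\Phi\,y\,\dd z,\qquad \Phi=\eta_S\Big(\frac{z_F}{z}\Big)^4G .
\label{YB}
\ee
We bound $J$ in three steps, treating $G$, then $y$, then the early times.

First, the off-diagonal entries of $-wA$ are positive, so all entries of $U$ are
non-negative. Let $U_0$ be the propagator obtained by letting $\nu$ damp $Y_{B-L}$ as well
as $X$. It is also non-negative, and
\be
U(z',z)=U_0(z',z)+\int_z^{z'}\dd t\;U(z',t)
\begin{pmatrix}\nu(t)&0\\0&0\end{pmatrix}U_0(t,z).
\ee
Thus $U\ge U_0$ entry by entry. The matrices that generate $U_0$ commute at different
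times, so $U_0(\infty,z)=e^{-\omega}e^{-A\Omega}$, with
\be
\Omega(z)=\int_z^\infty w\,\dd t
=\frac14\Big[z^3K_2+z^2K_1+3zK_0+3\int_z^\infty K_0\,\dd t\Big].
\ee
The eigenvalues of $A$ are $0.615$ and $4.635$, and therefore
\be
G\ge e^{-\omega}G_0,\qquad
G_0=(e^{-A\Omega})_{12}=0.3096\,\big(e^{-0.615\,\Omega}-e^{-4.635\,\Omega}\big).
\label{Gbound}
\ee

Second, a larger initial abundance increases $y$ at all times. Since $\Phi\ge0$, the worst
case is $Y_{N_1}(1)=0$. Eq.~\eqref{be1} then gives $y=y_+-y_-$, with
\be
y_+=\Lambda(z)\int_1^z\dd t\;y_{eq}(t)\,e^{-\int_t^z\Lambda},\qquad
y_-=0.812\,\Lambda(z)\,e^{-\int_1^z\Lambda},\qquad y_{eq}=\frac{z^2K_1}{2}.
\ee
The term $y_+$ alone is the solution for an equilibrium initial abundance. The function
$\Lambda$ increases, and $y_{eq}$ decreases for $z>1.35$, so in that range
\be
y_+\ge y_{eq}\,\big[1-e^{-(z-1.35)\Lambda(z)}\big].
\label{ybound}
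\ee
As $\Lambda(2.4)=11.5$ and $\int_1^{2.4}\Lambda=9.8$, we have $y\ge0.997\,y_{eq}$ for
$z\ge2.4$. We round this factor to one.

Third, the interval $1<z<2.4$ gives a positive contribution to $J$ and can be dropped. For
an equilibrium initial abundance this is immediate, because $y_+\ge0$. For a vanishing one
we expand in $1/\omega$, which is $0.21$ at $z=2.4$ and below $0.02$ for $z\le1.7$. With
$G_1=U_{11}(\infty,z)$, the backward equations are
\be
G'=(\nu+cw)G-bwG_1,\qquad G_1'=w(aG_1-\tilde bG).
\ee
To leading order $G=bwG_1/\nu$, which gives
\be
\frac{\Phi}{z^4}=\frac{b}{7z_F^3}\,\eta_S\,w\,G_1 .
\label{early}
\ee
The product $\eta_SwG_1$ increases in this interval, and so does the first correction in
$1/\omega$, which is positive. Moreover $y$ changes sign only once, from negative to
positive, because $Y_{N_1}-Y_{N_1}^{eq}$ can only cross zero upwards. It is therefore
enough that $\int_1^{2.4}z^4y\,\dd z>0$. Eq.~\eqref{ybound} gives $y_+\ge0.24$ for
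$1.7\le z\le2.4$, and $\Lambda\ge2.96\,z$ for $z\ge1$. Hence
\be
\int_1^{2.4}z^4y_+\,\dd z>3.1,\qquad
\int_1^\infty z^4y_-\,\dd z\le0.812\Big(1+\frac2{1.48}+\frac2{1.48^2}\Big)<2.7 ,
\ee
as required.

Eq.~\eqref{early} also shows how little the initial abundance matters. For $z\le2$, where
$y_-$ is concentrated, we have $\eta_S\le1$, $w<0.29$ and
$G_1\le(e^{-A\Omega})_{11}<0.36$. The values of $J$ for vanishing and equilibrium initial
abundances thus differ by at most about $2\times10^{-3}$, or roughly $10\%$.

Putting the three steps together,
\be
J\ge\int_{2.4}^{5.4}\eta_S\,I\,\dd z,\qquad
I=\omega^{4/7}e^{-\omega}\,y_{eq}\,G_0 .
\label{Jbound}
\ee
Table~\ref{tab:int} lists the integrand, which needs only tabulated Bessel functions. The
trapezoidal rule gives $\int I\,\dd z=0.0172$, and Simpson's rule gives $0.0173$. The
averages of $\langle x\rangle$ and $\langle x^2\rangle$ with weight $I$ are $2.51$ and
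$8.07$.

\begin{table}[htb]
\centering
\begin{tabular}{ccccccc}
\hline
$z$&$\Omega$&$G_0$&$\omega^{4/7}e^{-\omega}$&$y_{eq}$&$10^3I$&$\langle x\rangle$\\
\hline
2.4&0.777&0.184&0.021&0.241&0.92&2.01\\
2.7&0.690&0.190&0.188&0.210&7.52&2.15\\
3.0&0.607&0.195&0.368&0.181&12.93&2.30\\
3.3&0.528&0.197&0.409&0.153&12.33&2.44\\
3.6&0.456&0.196&0.365&0.128&9.20&2.59\\
3.9&0.390&0.193&0.299&0.106&6.13&2.74\\
4.2&0.331&0.186&0.237&0.088&3.86&2.89\\
4.5&0.279&0.176&0.186&0.072&2.35&3.03\\
4.8&0.234&0.163&0.147&0.058&1.40&3.18\\
5.1&0.195&0.149&0.117&0.047&0.82&3.33\\
5.4&0.162&0.134&0.094&0.038&0.48&3.48\\
\hline
\end{tabular}
\caption{The functions that enter Eq.~\eqref{Jbound}.}
\label{tab:int}
\end{table}

With $H=1.405\times10^{-18}\,T^2/$GeV, Eq.~\eqref{YB} yields our main result,
\be
Y_B\ge4.68\times10^{-11}\,\frac{\bar\eta_S}{\sqrt\xi}
\left(\frac{3\times10^{-3}}{\gamma_g}\;\frac{M_1}{\rm TeV}\right)^{1/2},\qquad
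\bar\eta_S=\frac{2+2.51\,r+1.345\,r(1+r)}{(1+r)(2+r)} .
\label{main}
\ee
Table~\ref{tab:M} gives the mass at which the right-hand side equals the observed
asymmetry. At this mass or above, the observed value is reproduced for a suitable $\phi$.
For our reference coefficients,
\be
M_1=T_{RH}\simeq5~{\rm TeV}
\ee
is sufficient. This is a factor $200$ below the main result of~\cite{RPR}, and about $50$
below its three flavour value. Varying $r$ from $0$ to $\infty$ changes the mass by less
than a factor of two. At $r=1/2$, the annihilation rate would have to be about $80$ times
its $2\to2$ value to undo the gain over the three flavour result. Eq.~\eqref{Gbound}
overestimates the washout and the parameters have not been optimized, so the true minimum
of $M_1$ is lower.

\begin{table}[htb]
\centering
\begin{tabular}{ccc|ccc}
\hline
$r$&$\bar\eta_S$&$\eta_W$&$\gamma_g=10^{-3}$&$3\times10^{-3}$&$10^{-2}$\\
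\hline
0&1&1&1.2&3.7&14\\
0.12&1.05&1.23&1.3&4.2&15\\
0.5&1.14&1.73&1.6&\textbf{4.9}&18\\
$\infty$&1.35&3.33&2.2&6.6&23\\
\hline
\end{tabular}
\caption{Values of $M_1=T_{RH}$, in TeV, that suffice for successful leptogenesis.}
\label{tab:M}
\end{table}

Next we realize this point in the Lagrangian~\eqref{lag}. Take $M_1=5$~TeV,
$\lambda_{\alpha1}=1.2\times10^{-6}\,u_\alpha$, $(M_2,M_3,M_4)=(60,120,240)$~TeV and
\be
(\lambda_{\alpha j})=\begin{pmatrix}
4\delta e^{i\phi}&0&1/4\\
5\delta e^{i\phi}&1/4&0\\
1/2&-40\,\delta e^{-i\phi}&-128\,\delta e^{-i\phi}
\end{pmatrix},
\label{bench}
\ee
with rows $e,\mu,\tau$ and columns $j=2,3,4$. Eq.~\eqref{GIM} holds, with
$|D|=15\delta/(8M_2^4)$. For the reference coefficients, $z_F=3$ requires
$|D|\,T_F^4=1.0\times10^{-9}$, where $T_F=M_1/3$. This fixes $\delta=8.9\times10^{-4}$. The
$e\mu$ entries of $C$ and $D$ are real and of order $\delta^2$. They give no source, and no
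washout either, since $Y_{\Delta_e}=Y_{\Delta_\mu}$.

We can now estimate the terms that were left out of the BE.

\begin{itemize}
\item \emph{Real mediators.} Inverse decays into $N_2$ change flavour at the rate
$|\lambda_{\alpha2}|^2Tz_2^3K_1(z_2)/32\pi$, with $z_2=M_2/T$. This is below $1\%$ of $W$
for $z\ge2.4$. The next term in the expansion of Eq.~\eqref{Vgen} is also at most at the
percent level there.

\item \emph{Off-diagonal entries of $Q$.} They are driven by the difference $\Delta V$ of
the diagonal potentials, and damped by the $\tau$ Yukawa interactions at a rate
$\Gamma_d\gtrsim2.5\times10^{-3}h_\tau^2T$~\cite{GGS}. Inserting them back into
Eq.~\eqref{master} changes the source and the washout by a fraction of order
$\Delta V^2/(\Gamma_g\Gamma_d)$. For $z\ge2$ we have
$|\Delta V|\lesssim h_\tau^2T/32\simeq3\times10^{-6}\,T$, so this fraction is about
$10^{-2}$. The $e\mu$ coherence is damped at a rate of order $10^{-9}\,T$, far above $W$
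and $H$.

\item \emph{Early times.} The two previous effects become sizeable for $z<2$. There they
modify only the small contribution discussed after Eq.~\eqref{early}. Additional FCI
suppress it, most strongly at the earliest times, when it is negative.

\item \emph{Accuracy of the cancellation.} By Eq.~\eqref{Wsc}, a residual $C_{\alpha\tau}$
adds to $\omega$ the term
\be
\Big(\frac{|C_{\alpha\tau}|}{178\,T_F^2|D|}\Big)^2\Big(\frac{z_F}z\Big)^3 ,
\ee
up to a small interference. The bound~\eqref{main} decreases by about $10\%$ for
$|C_{\alpha\tau}|=70\,T_F^2|D|$. In Eq.~\eqref{bench} this is $4$--$5\%$ of each of the two
terms that cancel. Running between the mediator thresholds regenerates $d=6$ operators at
relative order $(y_t^2,g^2)\ln(M_j/M_2)/16\pi^2$. This is at the percent level or below,
and so within the tolerance.

\item \emph{Other CP asymmetries.} At $z=3$ we have $\epsilon\simeq5\times10^{-7}$.
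Eq.~\eqref{loop} gives $10^{-9}$, and the $L$-violating asymmetry is below
$10^{-12}$~\cite{DI}.

\item \emph{Sphalerons.} For all the masses in Table~\ref{tab:M}, the range of
Table~\ref{tab:int} lies in the unbroken phase. Stopping the evolution at $T=160$~GeV
lowers $\Omega$ by less than $0.04$ and the bound on $J$ by about $1\%$ at most.
\end{itemize}

The approximations listed at the start of Section~\ref{sec:be} are the usual ones in the
strong washout regime, and we expect them to affect $Y_B$ by some tens of percent. The
largest uncertainty is the value of $\gamma_g$.

We end with the light neutrino masses. Restoring the $\mu_{jk}$,
\be
(m_\nu)_{\alpha\beta}=v^2\Big[\sum_{j,k\ge2}
\frac{\lambda_{\alpha j}}{M_j}\,\mu_{jk}\,\frac{\lambda_{\beta k}}{M_k}
-\frac{\lambda_{\alpha1}\lambda_{\beta1}}{M_1}\Big].
\ee
The matrix~\eqref{bench} has determinant $-1/32-178\,\delta^2\ne0$, so any $m_\nu$ can be
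obtained by a choice of $\mu$. The observed masses need entries of order MeV or less, which
are irrelevant for the rates used above. The $N_1$ term has size
$\tilde m_1\simeq9\times10^{-3}$~eV, so no large cancellation between the two terms is
needed. The largest squared active-sterile mixing is $v^2C_{\tau\tau}\simeq2\times10^{-6}$,
well below present limits~\cite{Blennow}.

\section{Conclusions}
\label{sec:concl}

In seesaw models with almost conserved $B-L$, the heavy quasi-Dirac neutrinos give the
lepton doublets a flavour dependent refractive index. The products of $N_1$ decays then
acquire the flavoured CP asymmetry of Eq.~\eqref{eps}, which is inversely proportional to
their annihilation rate. When the flavour changing $d=6$ operator cancels, this asymmetry
is about twenty times larger than the one-loop asymmetry allowed by the same amount of
flavour equilibration.

We have derived the BE with this source and its washout, and bounded their solution
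analytically. The observed BAU can be obtained for $M_1=T_{RH}\simeq5$~TeV, with the other
singlets at least twelve times heavier, for any initial $N_1$ abundance and any light
neutrino mass matrix. The small Majorana splittings of the mediators play no role. Compared
with~\cite{RPR}, the price is two more quasi-Dirac singlets and a cancellation at the level
of a few percent, which we have imposed rather than derived from a symmetry.

Two questions remain open. We have used the leading logarithmic form of the gauge collision
operator with an estimated normalization, and a complete leading order calculation would
replace the range in Table~\ref{tab:M} by a single number. We have also not determined the
lowest $M_1$ with a single mediator. In that case Eq.~\eqref{GIM} cannot hold, and the
two-loop potential induced by the $d=6$ operator has to be computed as well.

\begin{thebibliography}{99}
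\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B 174 (1986) 45.
\bibitem{DI} S.~Davidson and A.~Ibarra, hep-ph/0202239.
\bibitem{Kawasaki} M.~Kawasaki, K.~Kohri, T.~Moroi and A.~Yotsuyanagi, arXiv:0804.3745.
\bibitem{MV} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys.\ Rev.\ D 34 (1986) 1642.
\bibitem{CRV} L.~Covi, E.~Roulet and F.~Vissani, hep-ph/9605319.
\bibitem{NNRR} E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, hep-ph/0601084.
\bibitem{Antusch} S.~Antusch, S.~Blanchet, M.~Blennow and E.~Fern\'andez-Mart\'inez,
arXiv:0910.5957.
\bibitem{ALN} D.~Aristizabal Sierra, M.~Losada and E.~Nardi, arXiv:0905.0662.
\bibitem{RPR} J.~Racker, M.~Pe\~na and N.~Rius, \emph{Leptogenesis with small violation of
$B-L$}, arXiv:1205.1948.
\bibitem{Moffat} K.~Moffat, S.~Pascoli, S.~T.~Petcov, H.~Schulz and J.~Turner,
arXiv:1804.05066.
\bibitem{Granelli} A.~Granelli et al., arXiv:2502.10093.
\bibitem{PU} A.~Pilaftsis and T.~E.~J.~Underwood, hep-ph/0309342.
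\bibitem{Spalding1} A.~Spalding, arXiv:2602.04772.
\bibitem{Spalding2} A.~Spalding, arXiv:2609.24990.
\bibitem{ARS} E.~K.~Akhmedov, V.~A.~Rubakov and A.~Yu.~Smirnov, hep-ph/9803255.
\bibitem{DG} M.~Drewes and B.~Garbrecht, arXiv:1206.5537.
\bibitem{LP} S.-P.~Li and A.~Pilaftsis, arXiv:2601.15921 and arXiv:2604.06493.
\bibitem{HKY} Y.~Hamada, R.~Kitano and W.~Yin, arXiv:1807.06582.
\bibitem{EKY} S.~Eijima, R.~Kitano and W.~Yin, arXiv:1908.11864.
\bibitem{Beneke} M.~Beneke, B.~Garbrecht, C.~Fidler, M.~Herranen and P.~Schwaller,
arXiv:1007.4783.
\bibitem{Garbrecht} B.~Garbrecht, arXiv:1210.0553.
\bibitem{GI} B.~Garbrecht and I.~Izaguirre, arXiv:1411.2834.
\bibitem{NR} D.~N\"otzold and G.~Raffelt, Nucl.\ Phys.\ B 307 (1988) 924.
\bibitem{SR} G.~Sigl and G.~Raffelt, Nucl.\ Phys.\ B 406 (1993) 423.
\bibitem{AMY} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, hep-ph/0010177.
\bibitem{HT} J.~Hong and D.~Teaney, arXiv:1003.0699.
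\bibitem{DGGK} M.~Drewes, B.~Garbrecht, D.~Gueter and J.~Klari\'c, arXiv:1606.06690.
\bibitem{GGS} B.~Garbrecht, F.~Glowna and P.~Schwaller, arXiv:1303.5498.
\bibitem{Blennow} M.~Blennow et al., arXiv:2306.01040.
\end{thebibliography}

\end{document}
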